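# Extinction in relative error for fast diffusion on arbitrary bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for the doubly nonlinear fast diffusion equation in the whole Sobolev-subcritical range. On every bounded domain, with no assumption on the boundary, we prove the global Harnack principle and uniform convergence in relative error to the set of separable solutions. We also prove $|u_t|\le Cu/(T-t)$, on every bounded domain if $p\le2$ and on Lipschitz domains if $p>2$. For $p=2$ we obtain convergence to a single profile on every bounded domain, at the sharp rate when the profile is nondegenerate.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded, open and connected. Let $1<p<q+1<p^*$, where $p^*=np/(n-p)$ if $p<n$ and $p^*=\infty$ otherwise. Put
$$\kappa=q+1-p,\qquad r=\frac{q+1}{\kappa}.$$
Then $\kappa(r-1)=p$, the conjugate exponent is $r'=(q+1)/p$, and $r>\max\{1,n/p\}$. We consider
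$$\tfrac{\kappa}{q}\,\partial_tu^q=\Delta_pu\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0, \tag{1}$$
with $0\le u_0\in L^{q+1}(\Omega)$ and $u_0\not\equiv0$. The factor $\kappa/q$ only rescales time.

For an open interval $I$, let $\mathcal E(I)$ be the class of $u\ge0$ with
$$u\in L^\infty_{loc}(I;W^{1,p}_0(\Omega)),\qquad u^{(q+1)/2}\in H^1_{loc}(I;L^2(\Omega)).$$
*Solutions* and *supersolutions* are members of $\mathcal E$ that satisfy the equation, or the inequality $\ge$, in distributions. Initial data are attained in $L^{q+1}$. This is the usual energy class, in which implicit time discretization gives existence (cf. [AL]). Uniqueness follows from Lemma 4.

The solution vanishes at a finite time $T$. A *profile* is a positive solution $S\in W_0^{1,p}(\Omega)$ of $-\Delta_pS=S^q$. It generates the separable solution $(T-t)^{1/\kappa}S$. Set
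$$\hat u(t)=(T-t)^{-1/\kappa}u(t).$$
The extinction problem, which goes back to Berryman and Holland [BH], asks in what sense $\hat u$ approaches a profile. Its strong form asks whether $\hat u/S\to1$ uniformly in $\Omega$.

### Previous results

For $p=2$ the following is known.

- Subsequential convergence in $H^1_0$ originates in [BH], and convergence to a single profile is due to Feireisl and Simondon [FS].
- DiBenedetto, Kwong and Vespri [DKV] proved the global Harnack principle $\hat u\asymp\operatorname{dist}(\cdot,\partial\Omega)$.
- Bonforte, Grillo and Vázquez [BGV] proved convergence in relative error.
- Rates are due to Bonforte and Figalli [BF], Jin and Xiong [JX2], Akagi [A], and Choi, McCann and Seis [CMS]. See [AM] for optimality and [AIM] for a current account.
- Jin and Xiong [JX1] settled the regularity conjecture of [BH]. Their estimates include the boundedness of $u_t/u$.

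To my knowledge, all these estimates for ratios assume a boundary of class $C^{1,1}$ or better.

For $p\ne2$, Savaré and Vespri [SV] obtained subsequential convergence and two-sided boundary decay. Gianazza and Jesus [GJ] showed that this barrier argument needs a $C^{1,1}$ boundary. They proved a boundary Harnack inequality in such domains for $q<n(p-1)/(n-p)_+$, but did not study extinction. When $p\ne2$ and $q\ne1$, I know of no proof of convergence in relative error, or of a two-sided bound on $u_t/u$, even in smooth domains.

### New results

Fix a closed ball $\bar B\subset\Omega$. Let $h\in W_0^{1,p}(\Omega)$ equal $1$ on $\bar B$ and be $p$-harmonic in $\Omega\setminus\bar B$. In Theorems 1 and 2, $t_0\in(0,T)$ is arbitrary and $C$ depends only on $p,q,\Omega,B,t_0$ and $\|u_0\|_{q+1}$.

**Theorem 1.** *Let $\Omega$ be any bounded domain.*

*(a) $C^{-1}h\le\hat u(t)\le Ch$ in $\Omega$ for $t_0\le t<T$.*

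*(b) Every sequence $t_j\uparrow T$ has a subsequence along which $\|\hat u(t_j)/S-1\|_{L^\infty(\Omega)}\to0$ for some profile $S$. If one such $S$ is isolated among profiles in $W^{1,p}_0$, the convergence holds as $t\uparrow T$.*

**Theorem 2.** *Suppose that $p\le2$ and $\Omega$ is any bounded domain, or that $p>2$ and $\Omega$ is Lipschitz. Then*
$$|u_t|\le \frac{Cu}{T-t}\quad\text{a.e. in }\Omega\times(t_0,T).$$
*If $\partial\Omega\in C^{1,\alpha}$, then for every $p>1$ there is $\beta>0$ with $\|\hat u(t)\|_{C^{1,\beta}(\bar\Omega)}\le C$ on $[t_0,T)$.*

The last statement gives, for problem (1), the boundary gradient regularity mentioned as open in [GJ].

**Theorem 3.** *Let $p=2$ and let $\Omega$ be any bounded domain. There are a profile $S$ and $\gamma>0$ such that, as $t\uparrow T$,*
$$\|\hat u(t)/S-1\|_\infty=O\big(|\log(T-t)|^{-\gamma}\big).$$
*If the Dirichlet operator $\mathcal L=-S^{1-q}\Delta-q$ on $L^2(S^{q-1}dx)$ has trivial kernel, and $\nu$ is its least positive eigenvalue, then*
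$$\|\hat u(t)/S-1\|_\infty=O\big((T-t)^{\nu/(q-1)}\big).$$

The last exponent is the sharp one from smooth domains [BF, AM]. The absence of boundary hypotheses is a nonlinear effect: the heat semigroup on a bounded domain need not be intrinsically ultracontractive [DS].

Two questions are not settled here: uniqueness of a non-isolated limit profile when $p\ne2$, and Theorem 2 for $p>2$ beyond Lipschitz domains.

### Method

The key idea of [GJ] is that fast diffusion behaves elliptically. Harnack chains can be run at a frozen time, and barriers with an exponential time factor then control ratios of solutions.

We make the first point exact: each time slice solves $-\Delta_pu=Vu^{p-1}$ with $V$ bounded in $L^r$. We then replace the barriers on tangent balls by a damped, time-changed copy of the solution itself. Frozen-time Harnack chains yield a coercivity estimate, which forces this barrier below a given supersolution in finite time even if the two are not ordered initially.

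Throughout, $\mathbf a(\xi)=|\xi|^{p-2}\xi$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$.

## 2. A contraction with dissipation

For nonnegative $u,v\in W^{1,p}_0(\Omega)$ let $\theta=(1-(v/u)^\kappa)_+$, with $\theta=0$ where $u=0$. On $\{0<v<u\}$ put
$$X=\frac{Du}{u},\qquad Y=\frac{Dv}{v},\qquad M=(\mathbf a(X)-\mathbf a(Y))\cdot(X-Y)\ge0.$$
On that set $D\theta=\kappa(1-\theta)(X-Y)$. Define
$$y=\int u^{q+1}\theta^r=\int(u^\kappa-v^\kappa)_+^r,\qquad \mathcal D=\int_{\{0<v<u\}}u^p(1-\theta)\theta^{r-2}M .$$

**Lemma 4.** *Let $\eta\ge0$. Let $u\in\mathcal E(I)$ solve $\frac\kappa q\partial_tu^q=\Delta_pu-\eta u^q$, and let $v\in\mathcal E(I)$ be a supersolution. Then $y$ is continuous and, in distributions,*
$$\frac1r\,y'+p\,\mathcal D+\eta\int u^{q+1}\theta^{r-1}\le0. \tag{2}$$

The proof is a Picone-type computation. Related contractions appear in [CJM] for $p=2$ and in [AGW] for $r=2$.

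*Proof.* Call $\Psi$ *admissible* if $\Psi(0)=0$ and $0\le\Psi'\in C_c^\infty(0,1)$. Fix such a $\Psi$, and let $G(\theta)=\int_0^\theta\Psi$. For $\varepsilon>0$, both $u\Psi(\theta)$ and
$$\Phi_\varepsilon=u^p(v+\varepsilon u)^{1-p}\Psi(\theta)$$
are Lipschitz, $1$-homogeneous functions of $(u,v)$, of class $C^1$ off the origin. So they belong to $W_0^{1,p}$ and the chain rule applies.

*The equation for $u$.* Integrate it over $(t-\ell,t)$, test with $u\Psi(\theta)$ taken at time $t$, and divide by $\ell$. We have $a|a^q-b^q|\le|a^{q+1}-b^{q+1}|$ for $a,b\ge0$, and $u^{q+1}\in W^{1,1}_{loc}(I;L^1)$. Generalized dominated convergence as $\ell\to0$ therefore gives
$$\frac1r\int\Psi\,\partial_tu^{q+1}+\int\mathbf a(Du)\cdot D(u\Psi)+\eta\int u^{q+1}\Psi=0. \tag{3}$$

*The inequality for $v$.* Let $H_\varepsilon(a,b)=a^{q+1}k_\varepsilon(b/a)$, where
$$k_\varepsilon(\rho)=\kappa\int_\rho^\infty c^{q-1}(c+\varepsilon)^{1-p}\,\Psi\big((1-c^\kappa)_+\big)\,dc .$$
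As a function of $b^q$, $H_\varepsilon$ is convex with derivative $-\frac\kappa q\Phi_\varepsilon(a,b)$. As a function of $a^{q+1}$, it has derivative $K_\varepsilon=k_\varepsilon-\rho k_\varepsilon'/(q+1)$, which is bounded and continuous off the origin. Hence
$$\int H_\varepsilon(u,v)\Big|_{t-\ell}^{t}\le\int_{t-\ell}^t\!\int\Big[\mathbf a(Dv(s))\cdot D\Phi_\varepsilon(t)+K_\varepsilon\big(u(s),v(t-\ell)\big)\,\partial_su^{q+1}\Big]dx\,ds .$$
Divide by $\ell$ and let $\ell\to0$, noting that $\partial_tu^{q+1}=0$ a.e. on $\{u=0\}$. Subtracting (3) gives
$$\frac d{dt}\int H_\varepsilon+\eta\int u^{q+1}\Psi+\int Z_\varepsilon\le\int\Big(K_\varepsilon-\frac\Psi r\Big)\partial_tu^{q+1},$$
where $Z_\varepsilon=\mathbf a(Du)\cdot D(u\Psi)-\mathbf a(Dv)\cdot D\Phi_\varepsilon$.

*The limit $\varepsilon\to0$.* We have $k_\varepsilon\to G(\theta)$ and $K_\varepsilon\to G+(1-\theta)\Psi/r$, both boundedly. With $Y_\varepsilon=Dv/(v+\varepsilon u)$ and $b_\varepsilon=\varepsilon u/(v+\varepsilon u)\in[0,1]$,
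$$\mathbf a(Dv)\cdot D\Phi_\varepsilon=u^p\Psi\big[(p-(p-1)b_\varepsilon)\,\mathbf a(Y_\varepsilon)\cdot X-(p-1)|Y_\varepsilon|^p\big]+u^p\mathbf a(Y_\varepsilon)\cdot D\Psi(\theta).$$
The bracket is at most $|X|^p$ by Young's inequality, and $u\asymp v$ wherever $\Psi'(\theta)\ne0$. Thus $Z_\varepsilon\ge-C(|Du|^p+|Dv|^p)$ uniformly in $\varepsilon$. Outside $\{0<v<u\}$ we have $Z_\varepsilon\ge0$ a.e. On that set,
$$Z_\varepsilon\to u^p\Psi\big[|X|^p-p\,\mathbf a(Y)\cdot X+(p-1)|Y|^p\big]+\kappa u^p(1-\theta)\Psi'M,$$
and this bracket is nonnegative. By Fatou's lemma,
$$\frac d{dt}\int u^{q+1}G+\eta\int u^{q+1}\Psi+\kappa\int_{\{0<v<u\}} u^p(1-\theta)\Psi'M\le\int\Big(G-\frac{\theta\Psi}r\Big)\partial_tu^{q+1}.$$
Finally let $\Psi'\uparrow(r-1)\theta^{r-2}$. Then $G-\theta\Psi/r\to0$ uniformly, and (2) follows because $\kappa(r-1)=p$. ∎

In particular the comparison principle holds, and $\|u^\kappa(t)-v^\kappa(t)\|_r$ is nonincreasing for any two solutions.

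## 3. Time slices

**Lemma 5.** *Let $u$ solve (1), and put $P=u^\kappa$ and $V=-\partial_tP$. For a.e. $t>0$,*
$$\|V(t)\|_r\le\frac{2\|u_0^\kappa\|_r}{t},\qquad V\ge-\frac Pt,\qquad -\Delta_pu=Vu^{p-1}. \tag{4}$$
*The extinction time satisfies $T\le C\|u_0^\kappa\|_r$, and $N(t):=\|P(t)\|_r\asymp T-t$ on $[t_0,T]$.*

*Proof.* We use the scaling argument of Bénilan and Crandall [BC]. For $\lambda>1$, the function $\lambda^{-1}P(\lambda t)$ is the $\kappa$-th power of a solution. Lemma 4 gives
$$P(\lambda t)\le\lambda P(t),\qquad \|P(\lambda t)-\lambda P(t)\|_r\le(\lambda-1)\|u_0^\kappa\|_r,\qquad \|P(t)\|_r\le\|u_0^\kappa\|_r.$$
So $P$ is locally Lipschitz into $L^r$ and satisfies the first two bounds in (4). Since $q/\kappa>1$, the chain rule gives $\frac\kappa q\partial_tu^q=-Vu^{p-1}$, which is the elliptic equation.

Test it with $u$. While $N>0$, Sobolev's inequality gives
$$-N'=Q:=\frac{\int|Du|^p}{N^{r-1}}=\frac{\|Du\|_p^p}{\|u\|_{q+1}^p}\ge c>0.$$
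Also $|N'|\le\|V\|_r$. The remaining claims follow. ∎

For $\Lambda\ge1$, let $\mathcal K_\Lambda$ be the set of $0\le w\in W_0^{1,p}(\Omega)$ such that $\Lambda^{-1}\le\|w^\kappa\|_r\le\Lambda$ and $-\Delta_pw=Vw^{p-1}$ for some $V$ with $\|V\|_r\le\Lambda$.

Since $r>\max\{1,n/p\}$, Moser iteration and Serrin's theorems [Se] apply. Uniformly on $\mathcal K_\Lambda$, they give $\|w\|_\infty\le C$, interior Hölder bounds, and
$$\sup_{B(x,d(x)/2)}w\le C\inf_{B(x,d(x)/2)}w. \tag{5}$$
None of these facts uses boundary regularity.

**Lemma 6.** *The set $\mathcal K_\Lambda$ is compact in $W_0^{1,p}$. For each compact $K\subset\Omega$ there is $c_K>0$ such that $w\ge c_K$ on $K$ for all $w\in\mathcal K_\Lambda$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that*
$$\|g\|_{q+1}^p\le\varepsilon\|Dg\|_p^p+C_\varepsilon\int w^\kappa|g|^p\qquad(w\in\mathcal K_\Lambda,\ g\in W_0^{1,p}). \tag{6}$$

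*Proof.* Testing with $w$ bounds $\|Dw\|_p$. Suppose $w_j\rightharpoonup w$ in $W_0^{1,p}$ and $V_j\rightharpoonup V$ in $L^r$. Then $w_j\to w$ in $L^{q+1}$, so $\int\mathbf a(Dw_j)\cdot D(w_j-w)\to0$. Hence $w_j\to w$ strongly and $-\Delta_pw=Vw^{p-1}$.

Since $w\le C$ and $\|w\|_{q+1}\ge c$, there is a fixed compact $K_0$ with $\sup_{K_0}w\ge c'$. As $\Omega$ is connected, chaining (5) gives $c_K$.

For each $\varepsilon$ there are a compact $K$ and a constant $C$ with
$$\|g\|_{q+1}^p\le\varepsilon\|Dg\|_p^p+C\int_K|g|^p.$$
Otherwise some sequence with $\|g_j\|_{q+1}=1$ would be bounded in $W_0^{1,p}$ and tend to $0$ in $L^p_{loc}$, contradicting the compact embedding into $L^{q+1}$. Now use $w\ge c_K$. ∎

Put $k=\max\{2,p\}$, $m=r+k-2$, and, in the notation of Section 2,
$$J=\Big(\int u^{q+1}\theta^{mr'}\Big)^{1/r'}.$$

**Lemma 7 (coercivity).** *For every $L>0$ there is $C_L=C(L,\Lambda,p,q,\Omega)$ such that*
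$$LJ\le p\,\mathcal D+C_L\,y\qquad\text{for all } u\in\mathcal K_\Lambda,\ 0\le v\in W_0^{1,p}.$$

*Proof.* Assume $\mathcal D<\infty$. Let $g=u\theta^{m/p}$, so that $J=\|g\|_{q+1}^p$ and $\int|V|g^p\le\Lambda J$. On $\{0<v<u\}$ let $\xi=(1-\theta)|X-Y|/\theta$. We claim that for each $\delta\in(0,1)$,
$$\theta^m\xi^p\le\delta^p\theta^m|X|^p+C_\delta(1-\theta)\theta^{r-2}M. \tag{7}$$
Recall that $M\ge c(|X|+|X-Y|)^{p-2}|X-Y|^2$. If $p\ge2$, then $M\ge c|X-Y|^p$ and $m-p=r-2$, so (7) holds. If $p<2$, then $m=r$, and we may assume $\xi>\delta|X|$. In that case $|X|+|X-Y|\le2|X-Y|/(\delta\theta)$. Hence $M\ge c_\delta\theta^{2-p}|X-Y|^p$, which gives (7).

Let $\mathcal I=\int_{\{0<v<u\}}u^p\theta^m\xi^p$. By (7),
$$\mathcal I\le\delta^p\int|Du|^p\theta^m+C_\delta\mathcal D<\infty. \tag{8}$$
Take admissible $\Psi_j$ with $\Psi_j'\uparrow(\theta^{m/p})'$. Then $\int u^p|D\Psi_j(\theta)|^p\le C\mathcal I$. Test the elliptic equation with $u\Psi_j(\theta)^p$, use Young's inequality, and let $j\to\infty$. This gives
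$$\int|Du|^p\theta^m\le2\Lambda J+C\mathcal I .$$
Fix $\delta$ small and combine this with (8). It follows that $u\Psi_j(\theta)$ is bounded in $W_0^{1,p}$, that $g\in W_0^{1,p}$, and that
$$\|Dg\|_p^p\le C_0(\mathcal D+\Lambda J).$$
Since $m\ge r$, we have $\int u^\kappa g^p\le y$. So (6) yields $J\le\varepsilon C_0(\mathcal D+\Lambda J)+C_\varepsilon y$. Choose $\varepsilon$ small in terms of $L$ and $\Lambda$. ∎

## 4. Comparison without initial ordering

Let $\mathcal F_\Lambda$ be the set of solutions on the time interval $(-1,1)$ with
$$\Lambda^{-1}\le\|u^\kappa(t)\|_r\le\Lambda,\qquad\|\partial_tu^\kappa(t)\|_r\le\Lambda,\qquad\partial_tu^\kappa\le u^\kappa .$$
Almost every slice of such a solution lies in $\mathcal K_\Lambda$. By compactness, every slice does.

**Proposition 8.** *Given $\Lambda$ and $a\in(0,1]$, there is $\tau\in(0,\frac14]$ with the following property. If $u\in\mathcal F_\Lambda$ and $v$ is a supersolution on a neighbourhood of $[-\tau,0]$, then*
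$$\|(u^\kappa-v^\kappa)_+(-\tau)\|_r\le a\tau\quad\Longrightarrow\quad u^\kappa(0)\le e^a\,v^\kappa(0)\ \text{ a.e. in }\Omega.$$
*If $p\le2$, then $\tau$ does not depend on $a$.*

*Proof.* Put $L=(4k)^k(\Lambda+1)a^{2-k}$. Let $C_L$ be given by Lemma 7 for $\mathcal K_{3\Lambda}$, and set $\tau=\min\{1/4,1/C_L\}$. If $p\le2$, then $k=2$ and these choices do not involve $a$.

With $\eta=a/\tau$, define the barrier $w$ by
$$w^\kappa(t)=e^{-\eta(t+\tau)}u^\kappa(\sigma(t)),\qquad\sigma(t)=\int_0^te^{\eta(s+\tau)}ds .$$
Writing $V=-\partial_tu^\kappa$, we have
$$\partial_tw^\kappa=-\eta w^\kappa-V(\sigma),\qquad -\Delta_pw=V(\sigma)w^{p-1}.$$
Thus $\frac\kappa q\partial_tw^q=\Delta_pw-\eta w^q$, and $w(t)\in\mathcal K_{3\Lambda}$ on $[-\tau,0]$.

Form $\theta,y,J$ for the pair $(w,v)$, and let $I=\int w^{q+1}\theta^{r-1}$. Since $|\sigma(-\tau)+\tau|=\tau(e^a-1-a)/a\le a\tau$,
$$y(-\tau)^{1/r}\le(\Lambda+1)a\tau. \tag{9}$$
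By Lemmas 4 and 7, $y$ is nonincreasing and
$$y'/r\le-\eta I-LJ+C_Ly.$$
Because $(k-1)(r-1)+m=r(k-1/r)$, Hölder's inequality for the measure $w^{q+1}dx$ gives $y^{k-1/r}\le I^{k-1}J$. Therefore
$$\eta I+LJ\ge\gamma\,y^{1-1/(rk)},\qquad\gamma=(\eta^{k-1}L)^{1/k}.$$

Suppose $y(0)>0$. Then $\omega=y^{1/(rk)}$ is positive and nonincreasing on $[-\tau,0]$, and $k\omega'\le-\gamma+C_L\omega$ a.e. By (9) and the choice of $L$, we have $\omega(-\tau)\le\gamma\tau/(4k)$. So $C_L\omega\le\gamma/2$ throughout, and
$$\omega(0)\le\frac{\gamma\tau}{4k}-\frac{\gamma\tau}{2k}<0.$$
This is impossible. Hence $w(0)\le v(0)$, which is the assertion. ∎

**Corollary 9.** *Let $u,v\in\mathcal F_\Lambda$.*

*(a) $C^{-1}h\le u(0)\le Ch$.*

*(b) If $\delta=\|(u^\kappa-v^\kappa)(-\frac12)\|_r$, then $\|u(0)/v(0)-1\|_\infty\to0$ as $\delta\to0$, uniformly on $\mathcal F_\Lambda$. If $p\le2$, this norm is at most $C\delta$.*

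*Proof.* (a) Use Proposition 8 with $a=1$ and the stationary supersolution $Ah$. The function $(u^\kappa-A^\kappa h^\kappa)_+$ is bounded by a fixed constant, and it vanishes on any given compact set once $A$ is large. Its $L^r$ norm is then at most $\tau$, and so $u(0)\le Ch$.

For the lower bound, fix a profile $S$. One is obtained by minimizing the Sobolev quotient. The solution $U=(2-t)^{1/\kappa}S$ lies in some $\mathcal F_{\Lambda'}$. Apply Proposition 8 to $U$ and the solution $A^{1/\kappa}u(t/A)$. Since $u\ge c_K$ on each compact $K$, the hypothesis again holds for large $A$. Thus $S\le Cu(0)$. Finally, $S\ge(\min_{\bar B}S)\,h$ by elliptic comparison.

(b) By Lemma 4, the $L^r$ distance at time $-\tau$ is at most $\delta$. Apply Proposition 8 to $(u,v)$ and to $(v,u)$. For $p\le2$, take $a=\delta/\tau$ if $0<\delta\le\tau$, and use (a) if $\delta>\tau$. ∎

## 5. Proof of Theorem 1

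For $t_1\in[t_0,T)$ let $\lambda=\frac12\min\{t_1,T-t_1\}$, so that $\lambda\asymp T-t_1$. Put
$$u^{[t_1]}(t)=\lambda^{-1/\kappa}u(t_1+\lambda t). \tag{10}$$
By Lemma 5, $u^{[t_1]}\in\mathcal F_\Lambda$ with $\Lambda$ independent of $t_1$. Corollary 9(a) proves part (a).

For (b), we first recover the classical monotonicity of $Q$ [BH, SV]. Let $E(t)=\int|Du|^p$, which is continuous by Lemma 6. By convexity, for a.e. $t$ and small $\ell$ of either sign,
$$E(t+\ell)-E(t)\ge-p\kappa\int u^{q-1}u_t\,\big(u(t+\ell)-u(t)\big).$$
By (a), $u\in H^1_{loc}((0,T);L^2(h^{q-1}dx))$. Divide by $\ell$ and let $\ell\to0^\pm$. This gives, in distributions,
$$E'=-p\kappa\int u^{q-1}u_t^2=-(r-1)\int V^2P^{r-2}. \tag{11}$$
Let $\bar P=P/N$. Since $\int\bar P^r=1$ and $Q=\int V\bar P^{r-1}$, we obtain
$$Q'=-\frac{r-1}N\,\mathfrak d(t),\qquad\mathfrak d=\int(V-Q\bar P)^2\bar P^{r-2}.$$
So $Q$ decreases to some $Q_\infty>0$, and $N/(T-t)\to Q_\infty$. Also $\int_{t_0}^T\mathfrak d\,dt/(T-t)<\infty$.

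Given $t_j\uparrow T$, choose times $s_j$ at which (4) holds, such that
$$2\le\frac{T-s_j}{T-t_j}\le3,\qquad \mathfrak d(s_j)\to0.$$
By Lemma 6, along a subsequence, $\hat u(s_j)\to S>0$ in $W_0^{1,p}$ and $V(s_j)$ converges weakly in $L^r$. The functions $\bar P(s_j)$ are locally uniformly bounded above and below, and $Q\bar P(s_j)\to S^\kappa$. So the weak limit of $V(s_j)$ is $S^\kappa$, and $S$ is a profile.

By Lemma 4,
$$\|u^\kappa(t)-(T-t)S^\kappa\|_r=o(T-t_j)\quad\text{uniformly for } s_j\le t<T.$$
Apply Corollary 9(b) to $u^{[t_j]}$ and $(2-t)^{1/\kappa}S$. It gives $\|\hat u(t_j)/S-1\|_\infty\to0$.

The curve $\hat u$ is continuous and precompact in $W_0^{1,p}$, so its limit set is connected. This proves the statement about isolated profiles. ∎

## 6. Proof of Theorem 2

The upper bound on $u_t$ is contained in (4). For the lower bound, write $u$ for the rescaled solution (10). It suffices to prove, uniformly in $t_1$, that
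$$u(x,0)\le(1+C\ell)\,u(x,\ell)\qquad\text{for all small }\ell>0. \tag{12}$$
The resulting bound on $u_t$ gives $|\Delta_p\hat u|\le C\hat u^q\le C$. In $C^{1,\alpha}$ domains, bounded $W_0^{1,p}$ functions with bounded $p$-Laplacian satisfy a global $C^{1,\beta}$ estimate [Li]. This proves the last assertion for a.e. $t$, and by continuity for all $t$.

### The case $p\le2$

Apply Proposition 8 with $v=u(\cdot+\ell)$ and $a=\Lambda\ell/\tau$. This is allowed because $\tau$ does not depend on $a$, and it gives (12).

### The case $p>2$, with $\Omega$ Lipschitz

By Theorem 1(a) we may assume $\Lambda^{-1}h\le u\le\Lambda h$ on $(-1,1)$. We use two known results.

**(R1)** A local weak solution lying between two positive constants in a cylinder satisfies interior Hölder estimates for $u$ and $Du$. These depend only on $n,p,q$, the two constants and the cylinder. Indeed, $u^q$ solves a parabolic $p$-Laplace equation with a Hölder coefficient, to which the Schauder estimates of [BDGLS, §1.2] apply. Where $|Du|$ is also bounded below, classical parabolic theory bounds all derivatives.

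**(R2)** [LN] Let $D$ be a Lipschitz domain, $z\in\partial D$, and $R$ below the scale of its charts. Let $w>0$ be $p$-harmonic in $D\cap B(z,4R)$ and vanish continuously on $\partial D\cap B(z,4R)$. Then, in $D\cap B(z,R/C)$,
$$w\le C\Big(\frac{\operatorname{dist}(\cdot,\partial D)}R\Big)^{\alpha}w(z_R),\qquad|Dw|\ge\frac{w}{C\operatorname{dist}(\cdot,\partial D)}.$$
Here $z_R$ is an interior corkscrew point at scale $R$, and $C,\alpha$ depend on $n,p$ and the Lipschitz constant.

**Lemma 10.** *There are $d_0>0$ and $\beta\in(0,1)$ such that, for $|t|\le3/4$,*
$$|Du|\le Cu/d\ \text{ in }\Omega,\qquad|\Delta_pu|\le Cu^{2\beta-1}|Du|^p\ \text{ where }d\le d_0 .$$

*Proof.* Fix $(\bar x,\bar t)$, and let $\rho=d(\bar x)$ and $\mu=h(\bar x)$. The function
$$\tilde u(\zeta,s)=\mu^{-1}u(\bar x+\rho\zeta,\ \bar t+\mu^\kappa\rho^ps)$$
solves the same equation, and
$$\|\partial_s\tilde u^\kappa(s)\|_r\le\Lambda\rho^{\,p-n/r}. \tag{13}$$
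By (5) and $u\asymp h$, we have $\tilde u\asymp1$ on a fixed cylinder about the origin. So (R1) gives the first estimate.

We claim that $|D\tilde u(0,0)|\ge c$ when $\rho$ is small. Otherwise there is a sequence with $\rho_j\to0$ and $D\tilde u_j(0,0)\to0$. Along a subsequence, the rescaled domains $\Omega_j$ converge to a Lipschitz epigraph $D$ containing $B(0,1)$. By (R2) for $h$ and a Harnack chain,
$$\tilde u_j(\zeta,0)\le C_R\operatorname{dist}(\zeta,\partial\Omega_j)^\alpha\quad\text{for }|\zeta|\le R\text{ and large }j.$$
By (R1), a subsequence of $\tilde u_j(\cdot,0)$ converges in $C^1_{loc}(D)$ to a positive function $w$ that vanishes continuously on $\partial D$. By (13) and $r>n/p$, the limit $w$ is $p$-harmonic. Then $Dw(0)=0$ contradicts (R2) for large $R$. This proves the claim.

By (R1), $\partial_s\tilde u^\kappa$ is therefore uniformly Lipschitz in a fixed neighbourhood of the origin. Interpolating with (13) gives $|\Delta_p\tilde u(0,0)|\le C\rho^{\beta_1}$ for some $\beta_1>0$. In the original variables,
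$$|\Delta_pu|\le Cd^{\beta_1}|Du|^p/u.$$
Finally, a chain of $O(1+|\log d|)$ balls in (5) gives $u\ge cd^\Gamma$ for some $\Gamma>0$. The second estimate follows. ∎

We now build a barrier. Choose $\delta>0$ so that $u\le\delta$ implies $d\le d_0$. Fix $j\ge2$ with $(p-2)j>q-1$. On $(0,\Lambda]$ let
$$\psi(z)=z-\tfrac12\Lambda^{-\beta}z^{1+\beta}+Az^j ,$$
with $A$ so large that
$$(p-2)\psi'-(q-1)\psi/z\ge2\quad\text{for }z\ge\delta.$$
Then $z/2\le\psi\le Cz$ and $|\psi'|\le C$. Also $-\psi''\ge cz^{\beta-1}$ for small $z$.

For $-\frac12\le t\le0$ set
$$\chi(t)=\varepsilon e^{K(t+1/2)},\qquad z(x,t)=u\big(x,\,t+\varepsilon(t+\tfrac12)\big),\qquad v=z+\chi\psi(z).$$
We will choose $K$ large, and then $\varepsilon$ so small that $\chi$ is small. The constants in the following computation depend on neither.

We have $v\in\mathcal E$. Writing $F=1+\chi\psi'(z)$, the chain rule gives
$$\tfrac\kappa q\partial_tv^q-\Delta_pv=\kappa K\chi v^{q-1}\psi-\Theta\,\Delta_pz-(p-1)F^{p-2}\chi\psi''|Dz|^p, \tag{14}$$
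where
$$\Theta=F^{p-1}-(1+\varepsilon)(v/z)^{q-1}F=\chi\big[(p-2)\psi'-(q-1)\psi/z\big]-\varepsilon+O(\chi^2).$$
Since $\varepsilon\le\chi$, we have $|\Theta|\le C\chi$ everywhere and $\Theta\ge0$ where $z\ge\delta$. There are three regions.

- Where $z\le\delta_1$, for a small enough $\delta_1\le\delta$, the last term of (14) is at least $c\chi z^{\beta-1}|Dz|^p$. By Lemma 10 it dominates $|\Theta\Delta_pz|$.
- Where $\delta_1\le z\le\delta$, the distance $d$ is bounded below, so Lemma 10 bounds $|Dz|$ and $|\Delta_pz|$. The last two terms of (14) are at least $-C\chi$.
- Where $z\ge\delta$, $|Dz|$ is bounded, $\Theta\ge0$, and $\Delta_pz\le z^q$ by the definition of $\mathcal F_\Lambda$. The last two terms are again at least $-C\chi$.

In the last two regions, the first term of (14) is at least $cK\chi$. So $v$ is a supersolution if $K$ is large. Since $v\ge u$ at $t=-\frac12$, Lemma 4 gives
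$$u(x,0)\le v(x,0)\le(1+Ce^{K/2}\varepsilon)\,u(x,\varepsilon/2).$$
This is (12). ∎

## 7. Proof of Theorem 3

We follow the Łojasiewicz–Simon method [Si, FS] and the energy method of [A]. The functions below are measured relative to $S$, which removes the need for boundary regularity.

Here $p=2$ and $\kappa=q-1$. Let $s=-\log(T-t)$ and $v(s)=\hat u(t)$, so that
$$\kappa v^{q-1}v_s=\Delta v+v^q.$$
Let $S$ be a limit profile from Theorem 1. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(S^{q-1}dx)$. Let $\mathcal X$ be the Banach space with norm $\|f/S\|_\infty$.

The operator $\mathcal L$, with form domain $H_0^1$, is self-adjoint and has compact resolvent. Let $\Pi$ be the orthogonal projection onto its kernel. Put
$$\mathcal N(f)=S\big[(1+f/S)^q-1-qf/S\big],\qquad\mathcal R(f)=-\mathcal Lf+\mathcal N(f),$$
$$\mathcal H(f)=\Big[\tfrac12\int|Dw|^2-\tfrac1{q+1}\int w^{q+1}\Big]_{w=S}^{w=S+f}.$$
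Then $\mathcal R(f)=S^{1-q}\big(\Delta(S+f)+(S+f)^q\big)$ and $d\mathcal H(f)=-\langle\mathcal R(f),\cdot\rangle$.

**Step 1: if $f\in D(\mathcal L)$ and $\mathcal Lf\in\mathcal X$, then $f\in\mathcal X$.** We may assume $|\mathcal Lf|\le S$. For $b\ge1$ let
$$\varphi=(f-bS)_+,\qquad \mu(b)=\int_{\{f>bS\}}S^{q+1}.$$
Testing the equations for $f$ and $S$ with $\varphi$ gives
$$\int|D\varphi|^2\le q\int S^{q-1}\varphi^2+qb\int S^q\varphi\le q\mu^{\frac{q-1}{q+1}}\|\varphi\|_{q+1}^2+qb\,\mu^{\frac q{q+1}}\|\varphi\|_{q+1}.$$
For large $b$, $\mu(b)$ is small, and Sobolev's inequality yields $\|\varphi\|_{q+1}\le Cb\mu^{q/(q+1)}$.

The function $W(b)=\int S^q\varphi$ thus satisfies $W'=-\mu$ and $W\le Cb\mu^{2q/(q+1)}$. With $\alpha=(q+1)/(2q)<1$, this reads $-W'\ge cb^{-\alpha}W^\alpha$. So $W$ vanishes at a finite $b$. The same argument applies to $-f$.

Hence $\ker\mathcal L\subset\mathcal X$, and $(\mathcal L+\Pi)^{-1}$ is bounded on $\mathcal X$ by the closed graph theorem.

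**Step 2: a gradient inequality.** We show that there is $\vartheta\in(0,\frac12)$ such that
$$|\mathcal H(f)|^{1-\vartheta}\le C\|\mathcal R(f)\| \tag{15}$$
whenever $f\in D(\mathcal L)$ is small in $\mathcal X$ and $|\mathcal H(f)|\le1$.

The map $\mathcal N$ is analytic near $0$ in $\mathcal X$, and there
$$\|\mathcal N(f)-\mathcal N(g)\|\le C(\|f\|_{\mathcal X}+\|g\|_{\mathcal X})\|f-g\|.$$
By Step 1 and the implicit function theorem, for small $\xi\in\ker\mathcal L$ the equation $(\mathcal L+\Pi)\phi-\mathcal N(\phi)=\xi$ has a small solution $\phi(\xi)$. It is analytic in $\xi$ with values in $\mathcal X\cap D(\mathcal L)$. So $g(\xi)=\mathcal H(\phi(\xi))$ is analytic. Łojasiewicz's inequality gives $|g|^{1-\vartheta}\le C|\nabla g|$ near $0$, for some $\vartheta\in(0,\frac12)$.

Given $f$, take $\xi=\Pi f$ and $\phi=\phi(\xi)$. Then
$$(\mathcal L+\Pi)(f-\phi)=\mathcal N(f)-\mathcal N(\phi)-\mathcal R(f),$$
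so $\|f-\phi\|+\|\mathcal L(f-\phi)\|\le C\|\mathcal R(f)\|$. It follows that $\|\mathcal R\|\le C\|\mathcal R(f)\|$ on the segment from $f$ to $\phi$. Therefore
$$|\mathcal H(f)-g(\xi)|\le C\|\mathcal R(f)\|^2,\qquad|\nabla g(\xi)|\le C\|\mathcal R(f)\|.$$
These estimates prove (15) when $\|\mathcal R(f)\|\le1$. The other case is trivial.

**Step 3: convergence.** Let $f(s)=v(s)-S$, $H(s)=\mathcal H(f(s))$ and $\varrho(s)=\|f(s)\|_{\mathcal X}$. By (11) and $v\asymp S$,
$$-H'=\kappa\int v^{q-1}v_s^2\asymp\|v_s\|^2\asymp\|\mathcal R(f)\|^2 . \tag{16}$$
Since $S$ is a limit point in $H_0^1$, $H$ decreases to $0$. We may assume $H>0$, for otherwise $v$ eventually equals $S$.

By Theorem 1(b), for large $s$, smallness of $\|f(s)\|$ implies smallness of $\varrho(s)$. As long as $\|f\|$ stays small, (15) and (16) give
$$\|v_s\|\le-C(H^\vartheta)',\qquad H'\le-cH^{2-2\vartheta}.$$
Start at a late time at which $\|f\|$ and $H$ are very small. The first inequality keeps $\|f\|$ small forever and gives $\|f(s)\|\le CH(s)^\vartheta$. The second then gives $\|f(s)\|\le Cs^{-\gamma}$ with $\gamma=\vartheta/(1-2\vartheta)$.

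Let $b=\min\{1,2/r\}$. Lemma 4, the linear estimate in Corollary 9(b), and interpolation give, for each $\varepsilon>0$,
$$\varrho(s+1)\le C\|v^\kappa(s)-S^\kappa\|_r\le C\|f(s)\|^b\varrho(s)^{1-b}\le\varepsilon\varrho(s)+C_\varepsilon\|f(s)\|. \tag{17}$$
By iteration, $\varrho$ inherits any power or exponential decay rate of $\|f\|$. This proves the first assertion.

**Step 4: the nondegenerate case.** If $\ker\mathcal L=0$, then $\|f\|\le C\|\mathcal Lf\|$ and $\langle\mathcal Lf,f\rangle\le\nu^{-1}\|\mathcal Lf\|^2$. Taylor expansion gives
$$H=\tfrac12\langle\mathcal Lf,f\rangle+O(\varrho)\|f\|^2,\qquad-H'=\kappa^{-1}\big(1+O(\varrho)\big)\|\mathcal Lf\|^2 .$$
Hence
$$H'\le-(2\nu/\kappa-C\varrho)H.$$
The argument of Step 3, now with $\vartheta=\frac12$, gives $\|f\|\le CH^{1/2}$. By (17), $\varrho$ decays exponentially, so it is integrable. Therefore $H\le Ce^{-2\nu s/\kappa}$, and (17) gives
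$$\varrho\le Ce^{-\nu s/\kappa}=C(T-t)^{\nu/(q-1)}.$$
∎

## References

[A] G. Akagi, Rates of convergence to non-degenerate asymptotic profiles for fast diffusion via energy methods, *Arch. Ration. Mech. Anal.* 247 (2023).

[AIM] G. Akagi, N. Ikoma, Y. Maekawa, Optimal rate of convergence to nonradial asymptotic profiles for fast diffusion in thin annuli, arXiv:2611.39380.

[AM] G. Akagi, Y. Maekawa, Optimal rate of convergence to nondegenerate asymptotic profiles for fast diffusion in domains, arXiv:2312.01685.

[AL] H. W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, *Math. Z.* 183 (1983).

[AGW] R. Arora, J. Giacomoni, G. Warnault, A Picone identity for variable exponent operators and applications, arXiv:1810.11616.

[BC] P. Bénilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations, in *Contributions to Analysis and Geometry*, Johns Hopkins Univ. Press, 1981.

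[BH] J. G. Berryman, C. J. Holland, Stability of the separable solution for fast diffusion, *Arch. Ration. Mech. Anal.* 74 (1980).

[BDGLS] V. Bögelein, F. Duzaar, U. Gianazza, N. Liao, C. Scheven, Hölder continuity of the gradient of solutions to doubly non-linear parabolic equations, arXiv:2305.08539.

[BF] M. Bonforte, A. Figalli, Sharp extinction rates for fast diffusion equations on generic bounded domains, *Comm. Pure Appl. Math.* 74 (2021).

[BGV] M. Bonforte, G. Grillo, J. L. Vázquez, Behaviour near extinction for the fast diffusion equation on bounded domains, *J. Math. Pures Appl.* 97 (2012).

[CJM] G. Chmaycem, M. Jazar, R. Monneau, A new contraction family for porous medium and fast diffusion equations, arXiv:1406.6588.

[CMS] B. Choi, R. J. McCann, C. Seis, Asymptotics near extinction for nonlinear fast diffusion on a bounded domain, *Arch. Ration. Mech. Anal.* 247 (2023).

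[DS] E. B. Davies, B. Simon, Ultracontractivity and the heat kernel for Schrödinger operators and Dirichlet Laplacians, *J. Funct. Anal.* 59 (1984).

[DKV] E. DiBenedetto, Y. C. Kwong, V. Vespri, Local space-analyticity of solutions of certain singular parabolic equations, *Indiana Univ. Math. J.* 40 (1991).

[FS] E. Feireisl, F. Simondon, Convergence for semilinear degenerate parabolic equations in several space dimensions, *J. Dynam. Differential Equations* 12 (2000).

[GJ] U. Gianazza, D. Jesus, Boundary estimates for doubly nonlinear parabolic equations, arXiv:2406.16096.

[JX1] T. Jin, J. Xiong, Optimal boundary regularity for fast diffusion equations in bounded domains, *Amer. J. Math.* 145 (2023).

[JX2] T. Jin, J. Xiong, Bubbling and extinction for some fast diffusion equations in bounded domains, arXiv:2008.01311.

[LN] J. L. Lewis, K. Nyström, Boundary behavior and the Martin boundary problem for $p$ harmonic functions in Lipschitz domains, *Ann. of Math.* 172 (2010).

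[Li] G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, *Nonlinear Anal.* 12 (1988).

[SV] G. Savaré, V. Vespri, The asymptotic profile of solutions of a class of doubly nonlinear equations, *Nonlinear Anal.* 22 (1994).

[Se] J. Serrin, Local behavior of solutions of quasi-linear equations, *Acta Math.* 111 (1964).

[Si] L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, *Ann. of Math.* 118 (1983).
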